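\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\cqw}{\mathsf{cqw}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\stack}[1]{\langle #1\rangle}
\newcommand{\THom}{\#\textsc{TemporalHom}}
\newcommand{\Certik}{\v{C}ert\'{\i}k}

\title{A Complete Dichotomy for Temporal Motif Counting,\\ and a Menger-Style Theorem for Order Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which classes of partially ordered temporal patterns admit fixed-parameter tractable homomorphism counting. Madathil, Meeks and Roth proved tractability for bounded toadwidth. \Certik{} proved hardness for unbounded \emph{connected quotient width}, and asked whether this width is the exact criterion. We show that it is. Our results are as follows.
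\begin{itemize}
\item[(1)] Counting temporal homomorphisms is fixed-parameter tractable for every class of bounded connected quotient width, even if patterns have parallel edges. For recursively enumerable classes of patterns without parallel edges, this completes an FPT versus $\#\mathrm{W}[1]$-hard dichotomy, with no restriction on the partial orders.
\item[(2)] If all connected order quotients of a graph have treewidth at most $w$, then a nested sequence of $d$ quotients can be decomposed simultaneously, with width $O_w(d)$.
\item[(3)] A Menger-style theorem turns disjoint paths that move between nested quotients into proportionally many disjoint paths in a single quotient.
\end{itemize}
The algorithm in (1) treats the bits of a timestamp as separate variables, and its running time follows from (2). The proof of (2) combines (3) with rerouting arguments, and (3) is proved by uncrossing.
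\end{abstract}

\section{Introduction}

A temporal motif is a small graph together with constraints on the order in which its edges occur. For static graphs, the complexity of counting homomorphisms from a class of patterns is governed by treewidth~\cite{DJ}. Madathil, Meeks and Roth~\cite{MMR} began the search for a temporal counterpart of this classification. They gave an FPT algorithm for patterns of bounded \emph{toadwidth}, and classified the classes that consist of all total orders on a given family of graphs. In this work we obtain the classification for arbitrary partial orders.

\paragraph*{The Model: Temporal Patterns and Homomorphisms}
A \emph{temporal graph} $\Gamma$ is a loopless multigraph with a map $\tau:E(\Gamma)\to\mathbb N$ that gives parallel edges different times. A \emph{temporal pattern} $P=(H,R,\vartheta)$ consists of a loopless multigraph $H$, a finite poset $R$, and a surjection $\vartheta:E(H)\to R$ that gives parallel edges different values.

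\begin{definition}[Temporal Homomorphisms~\cite{MMR}]
A \emph{homomorphism} from $P$ to $\Gamma$ is a pair of maps $\nu:V(H)\to V(\Gamma)$ and $\xi:E(H)\to E(\Gamma)$ such that $\xi(e)$ has ends $\nu(u),\nu(v)$ whenever $e$ has ends $u,v$, and $\vartheta(e)\le\vartheta(e')$ implies $\tau(\xi(e))\le\tau(\xi(e'))$. It is \emph{strict} if, in addition, $\vartheta(e)<\vartheta(e')$ implies $\tau(\xi(e))<\tau(\xi(e'))$.
\end{definition}

For a class $\mathcal C$ of patterns, $\THom(\mathcal C)$ asks for the number of homomorphisms from a given $P\in\mathcal C$ to a given $\Gamma$. It is \emph{fixed-parameter tractable} (FPT) if it can be solved in time $f(|P|)\cdot|\Gamma|^{O(1)}$ for a computable $f$.

\paragraph*{Connected Quotient Width}
The width measure that we need is due to \Certik~\cite{Cer}. We define it in a slightly more general setting, which is closed under taking quotients.

\begin{definition}[Ordered Graphs and Faces]
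An \emph{ordered graph} $\GG=(G,D)$ consists of a simple graph $G$ and an acyclic digraph $D$ on the same vertex set $V$. For a partition $\pi$ of $V$, we obtain $G/\pi$ and $D/\pi$ by identifying each block to one vertex and discarding loops and repeated edges or arcs. We call $\pi$ a \emph{face} if every block induces a (weakly) connected subdigraph of $D$, and $D/\pi$ is acyclic. The \emph{connected quotient width} of $\GG$ is
\[\cqw(\GG)=\max\{\tw(G/\pi)\mid \pi\text{ is a face}\}.\]
\end{definition}

The name reflects the classical description of the faces of order polytopes~\cite{Sta}. For a pattern $P=(H,R,\vartheta)$, let $G_P$ be the graph on $V(H)\uplus R$ with a triangle on $u,v,\vartheta(e)$ for each edge $e$ of $H$ with ends $u,v$. Let $D_P$ have an arc $(r,s)$ whenever $r<s$ in $R$. Set $\cqw(P)=\cqw(G_P,D_P)$. If $H$ has an edge, this agrees with the definition in~\cite{Cer}.

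\begin{theorem}[\Certik~{\cite[Theorem 1.1]{Cer}}]\label{thm:hard}
Let $\mathcal C$ be a recursively enumerable class of patterns without parallel edges. If $\mathcal C$ has unbounded connected quotient width, then $\THom(\mathcal C)$ and its strict variant are $\#\mathrm W[1]$-hard under parameterised Turing reductions.
\end{theorem}

\Certik{} also found a tractable class of unbounded toadwidth, so toadwidth is not the exact criterion. He proved that bounded connected quotient width implies tractability in special cases, including posets whose cover graphs have bounded total cycle rank, and left the general case open~\cite[Question 11.5]{Cer}.

\subsection{Our Results}

\paragraph*{An FPT Algorithm and a Complete Dichotomy}
Our main theorem settles that question.

\begin{theorem}\label{thm:algo}
There is a computable function $g$ such that the numbers of homomorphisms and of strict homomorphisms from a temporal pattern $P$ to a temporal graph $\Gamma$ can be computed in time
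\[|P|^{O(|P|^2)}\cdot|\Gamma|^{O(g(\cqw(P)))}.\]
The pattern may have parallel edges.
\end{theorem}

Patterns without parallel edges and of toadwidth $k$ satisfy $\cqw(P)<12k$ (Proposition~\ref{prop:toad}). Thus Theorem~\ref{thm:algo} contains the tractability theorem of~\cite[Theorem 1.12]{MMR}. Together with Theorem~\ref{thm:hard}, it gives the classification.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a recursively enumerable class of temporal patterns without parallel edges. If $\mathcal C$ has bounded connected quotient width, then $\THom(\mathcal C)$ is fixed-parameter tractable. Otherwise it is $\#\mathrm W[1]$-hard. The same holds for strict homomorphisms.
\end{theorem}

\paragraph*{Decomposing a Chain of Faces}
Write timestamps with $d$ bits. Given a homomorphism, join comparable elements of $R$ whose times agree in the first $i$ bits. The components form a face $\pi_i$, and $\pi_1\ge\dots\ge\pi_d$, where $\rho\le\pi$ means that $\rho$ refines $\pi$. Once this chain is fixed, the temporal constraints become equalities between bits and prescribed values of bits. Such prefix encodings are known from database theory; see~\cite{ACKO}. What remains is a Boolean counting problem on the following graph.

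\begin{definition}[Stacks]
For faces $\pi_1,\dots,\pi_d$ of $(G,D)$, the \emph{stack} $G\stack{\pi_1,\dots,\pi_d}$ has a vertex $(B,i)$ for each $i\in[d]$ and $B\in\pi_i$. Distinct vertices $(B,i)$ and $(B',j)$ are adjacent if $B$ and $B'$ intersect or are joined by an edge of $G$.
\end{definition}

We refer to the vertices of a stack as blocks, counted with multiplicity. Each layer is a graph $G/\pi_i$ and so has small treewidth, but the tree decompositions of different layers need not be related. Most of our work goes into the next theorem.

\begin{theorem}\label{thm:stack}
There is a computable function $g$ with the following property. If $\cqw(G,D)\le w$, if $d$ is a power of two, and if $\pi_1\ge\dots\ge\pi_d$ are faces, then $\tw(G\stack{\pi_1,\dots,\pi_d})<g(w)\cdot d$.
\end{theorem}

The linear dependence on $d$ is essential, as $d$ will be logarithmic in $|\Gamma|$.

\paragraph*{A Menger-Style Theorem}
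Fix $X,Y\subseteq V$. An \emph{$X$--$Y$ path} in a stack or quotient is a path from a block meeting $X$ to a block meeting $Y$. Let $\kappa(\pi_1,\dots,\pi_d)$ be the maximum number of disjoint $X$--$Y$ paths in $G\stack{\pi_1,\dots,\pi_d}$.

\begin{theorem}\label{thm:menger}
Let $\pi_1\ge\dots\ge\pi_d$ be faces of an ordered graph, where $d$ is a power of two. Then there is a face $\sigma$ with $\pi_1\ge\sigma\ge\pi_d$ and $\kappa(\sigma)\ge\kappa(\pi_1,\dots,\pi_d)/d$.
\end{theorem}

The face $\sigma$ may have blocks that occur in none of the $\pi_i$.

\section{Preliminaries}

We set $[n]=\{1,\dots,n\}$. Disjoint subgraphs are always vertex-disjoint. A subgraph of a quotient \emph{meets} a set $C\subseteq V$ if one of its blocks does. All constants whose existence we assert are computable from the parameters on which they depend.

\subsection{Faces}
Faces depend only on $D$. The partition into singletons is a face, denoted by $\zero$. We write $\GG/\pi=(G/\pi,D/\pi)$. An arc $(x,y)$ is a \emph{cover} if there is no other directed path from $x$ to $y$.

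\begin{lemma}\label{lem:faces}
Let $\pi$ be a face of an acyclic digraph $D$.
\begin{enumerate}
\item[(a)] The faces of $D/\pi$ correspond to the faces $\pi'\ge\pi$ of $D$. In particular, $\cqw(\GG/\pi)\le\cqw(\GG)$.
\item[(b)] A partition $\rho\le\pi$ is a face if and only if it induces a face of $D[C]$ for each $C\in\pi$.
\item[(c)] The ends of every arc are joined by a path of covers. If $(x,y_1),\dots,(x,y_n)$ are covers, then $\{x,y_1,\dots,y_n\}$ and the remaining singletons form a face. The same holds for covers directed towards $x$.
\item[(d)] If $D$ is connected and $x_1,\dots,x_n$ are distinct vertices, $n\ge1$, then some face has exactly $n$ blocks, each containing one $x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), note that a directed cycle of $D/\rho$ cannot leave a block of $\pi$. For (c), a longest directed path between the ends of an arc consists of covers. A directed cycle in the proposed quotient would give a directed cycle of $D$ through $x$, or a directed path of length at least two from $x$ to some $y_i$. For (d), repeatedly contract a cover of the current quotient at a block that contains no $x_i$.
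\end{proof}

We use (a) and (b) without further mention. In particular, faces can be chosen independently inside the blocks of a face, and can be built by contracting one cover at a time.

\subsection{Graph Theory}
We need three standard facts about a graph $G$; see~\cite{HW}.
\begin{enumerate}
\item[(T1)] Any family of pairwise intersecting connected subgraphs can be met by $\tw(G)+1$ vertices.
\item[(T2)] For any nonnegative vertex weights, one can delete at most $\tw(G)+1$ vertices so that each remaining component has at most half the total weight.
\item[(T3)] There is a set $U$ of at least $\tw(G)+1$ vertices that is \emph{well-linked}: any $A,B\subseteq U$ with $|A|=|B|$ are joined by $|A|$ disjoint paths.
\end{enumerate}

\begin{theorem}[Alon~\cite{Alon}]\label{thm:alon}
Consider a finite family of nonempty subgraphs of a tree, each with at most $t$ components. Either $m$ of them are disjoint, or a set of at most $2t^2m$ vertices meets them all.
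\end{theorem}

A \emph{comb} is a path, the \emph{spine}, together with disjoint, possibly trivial paths, the \emph{teeth}, that have exactly their first vertex on the spine. The \emph{star--comb lemma} says that a connected graph with sufficiently many marked vertices contains a subdivided star with $r$ marked leaves, or a comb with $r$ teeth ending in marked vertices. Indeed, a minimal tree containing the marked vertices has a vertex of degree at least $r$, or a path through $r$ vertices that are marked or have degree at least three.

\section{A Menger-Style Theorem for Chains of Faces}

Fix an ordered graph $(G,D)$ and $X,Y\subseteq V$. Let $\Omega=V\uplus E(G)\uplus\{\alpha,\beta\}$. For nonempty $B\subseteq V$, let $\Omega_B$ consist of the vertices in $B$, their incident edges, the element $\alpha$ if $B$ meets $X$, and the element $\beta$ if $B$ meets $Y$.

A \emph{cut} is a set $S\subseteq\Omega$ with $\alpha\in S$ and $\beta\notin S$. The set $B$ is \emph{inside} $S$ if $\Omega_B\subseteq S$, \emph{outside} $S$ if $\Omega_B\cap S=\emptyset$, and \emph{split} by $S$ otherwise.

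\begin{observation}\label{obs:cuts}
In a stack, every path from a block that is not outside $S$ to a block that is not inside $S$ contains a split block. Moreover, $\kappa(\pi_1,\dots,\pi_d)$ is the minimum number of blocks of the stack split by a cut.
\end{observation}
\begin{proof}
An inside block is never adjacent to an outside block. This proves the first claim, and shows that every $X$--$Y$ path contains a split block. Conversely, by Menger's theorem, we can delete $\kappa(\pi_1,\dots,\pi_d)$ blocks so that no $X$--$Y$ path remains. Let $S$ be the union of $\{\alpha\}$ and the sets $\Omega_B$ over all $B$ that are still reachable from a block meeting $X$. Then $S$ is a cut that splits only deleted blocks.
\end{proof}

The next lemma replaces two layers by one, without any loss.

\begin{lemma}\label{lem:two}
Let $\pi_i\ge\rho_i$ be faces for $i\in[n]$. For a cut $S$, set
\[\lambda(S)=\sum_{i=1}^n\ \sum_{\substack{C\in\pi_i\\ C\text{ split by }S}}\max\bigl\{1,\ \#\{B\in\rho_i\mid B\subseteq C,\ B\text{ split by }S\}\bigr\}.\]
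Then there are faces $\sigma_i$ with $\pi_i\ge\sigma_i\ge\rho_i$ and $\kappa(\sigma_1,\dots,\sigma_n)\ge\min_S\lambda(S)$.
\end{lemma}
\begin{proof}
A \emph{configuration} consists of faces $\pi_i\ge\sigma_i^+\ge\sigma_i^-\ge\rho_i$, for $i\in[n]$, such that each block of $\sigma_i^+$ contains at most two blocks of $\sigma_i^-$. The blocks of the $\sigma_i^-$ are \emph{pieces}. Two pieces of $\sigma_i^-$ in a common block of $\sigma_i^+$ form a \emph{pair}. A cut \emph{separates} a pair if one piece is inside and the other is outside. The \emph{cost} $f(S)$ of a cut is the number of split pieces plus the number of separated pairs.

The indicator that a given set is split is submodular in $S$. The contribution $p(S)\in\{0,1,2\}$ of a pair $\{Z,W\}$, including its two pieces, is submodular too. To see this, add a new element to both $\Omega_Z$ and $\Omega_W$. Then $p(S)$ is the number of split pieces of the pair, minimised over whether this element is put into $S$, and partial minimisation preserves submodularity. Hence $f$ is submodular, and for each pair,
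\begin{equation}\label{eq:slack}
f(S\cap S')+f(S\cup S')\le f(S)+f(S')-\Delta(S,S'),
\end{equation}
where $\Delta(S,S')=p(S)+p(S')-p(S\cap S')-p(S\cup S')$. If $S$ separates the pair and $S'$ splits both its pieces, then $\Delta(S,S')=1+2-1-1=1$.

There are two ways to remove a pair. \emph{Releasing} it makes its pieces unpaired, and lowers $f$ by one exactly on the cuts that separate it. \emph{Merging} it makes it a single piece, and lowers $f$ by one exactly on the cuts that split both pieces. By~\eqref{eq:slack}, one of these operations preserves $\min f$; this is the argument behind Tutte's linking theorem~\cite{Tut}. So all pairs can be removed, and by Observation~\ref{obs:cuts} it suffices to find a configuration with $\min f\ge\min\lambda$.

For a configuration, let $s=\min f$, and let $T$ be the intersection of all cuts of cost $s$. By submodularity, $f(T)=s$. Choose a configuration that maximises $s$, then maximises $|T|$, and then has the fewest pairs. Set $b(S)=s$ if $T\subseteq S$, and $b(S)=s+1$ otherwise. Then $f\ge b$. Call $S$ \emph{tight} if $f(S)=b(S)$. Our choice has the following consequence.
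\begin{enumerate}
\item[(E)] If a configuration with cost $f'$ has fewer pairs, or has $f'(T)>s$, then $f'(S)<b(S)$ for some cut $S$.
\end{enumerate}
We also use two uncrossing rules.
\begin{enumerate}
\item[(U1)] If $S$ is tight, then so is $S\cup T$.
\item[(U2)] If $S,S'$ are tight and $\Delta(S,S')\ge1$ for some pair, then neither $S$ nor $S'$ contains $T$, their union contains $T$, and their intersection is tight.
\end{enumerate}
Rule (U1) follows from submodularity and $b(S\cap T)=b(S)$. For (U2), inequality~\eqref{eq:slack} gives
\[b(S\cap S')+b(S\cup S')\le f(S\cap S')+f(S\cup S')\le b(S)+b(S')-1.\]
This is impossible if $S$ or $S'$ contains $T$. Otherwise the right-hand side is $2s+1$ and $b(S\cap S')=s+1$, so equality holds throughout and $b(S\cup S')=s$.

\medskip\noindent\emph{Step 1: $T$ splits exactly one piece of each pair.}
Apply (E) to releasing and to merging a pair $\{Z,W\}$. We obtain a tight cut $S_1$ that separates it, say with $Z$ inside and $W$ outside, and a tight cut that splits both pieces. By (U2), no tight cut of either kind contains $T$. Applying (U2) with $S_1$ also shows that
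\begin{equation}\label{eq:double}
\text{every tight cut that splits both $Z$ and $W$ contains $T\cap\Omega_W$.}
\end{equation}
Thus $W$ is not inside $T$. Nor is it outside $T$, since then the tight cut $S_1\cup T$ would separate the pair. So $T$ splits $W$. As $T$ is itself tight, it does not split $Z$.

\medskip\noindent\emph{Step 2: every block $C\in\pi_i$ split by $T$ contains a piece of $\sigma_i^-$ split by $T$.}
Otherwise $C$ contains no pair, by Step~1, and it contains both inside and outside pieces. As $D[C]$ is connected, some cover between its pieces joins an inside piece to an outside piece. Pairing these two lowers no cost and raises the cost of $T$, contrary to (E).

\medskip\noindent\emph{Step 3: no piece $W$ of $\sigma_i^-$ contains two blocks of $\rho_i$ split by $T$.}
Otherwise Lemma~\ref{lem:faces}(d) gives a face $\{W_1,W_2\}$ of $D[W]$ whose blocks are unions of blocks of $\rho_i$ and are both split by $T$. If $W$ is unpaired, replace it by the pair $\{W_1,W_2\}$. This lowers no cost and raises the cost of $T$, contrary to (E).

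So $W$ belongs to a pair $\{Z,W\}$, and we keep the notation of Step~1. In the quotient with the three vertices $Z,W_1,W_2$, the vertex $Z$ is incident with a cover, say to $W_1$. We may therefore replace $\{Z,W\}$ by either of the following:
\begin{enumerate}
\item[(I)] the pair $\{Z\cup W_1,W_2\}$;
\item[(II)] the pair $\{Z,W_1\}$ and the unpaired piece $W_2$.
\end{enumerate}
Each replacement raises the cost of $T$, and lowers no cost by more than one. By (E), each lowers the cost of some tight cut. Call these cuts $S_2$ and $S_3$, respectively.

Replacement (I) lowers the cost of a cut only if $Z$ and $W$ are split and $W_2$ is not. By~\eqref{eq:double}, $S_2$ contains $T\cap\Omega_W$, so $W_2$ is inside $S_2$.

Replacement (II) does not lower the cost if $W_1$ or $W_2$ is split, or if both lie on the same side. So one of them is inside $S_3$ and the other is outside. Then $S_3$ does not contain $T\cap\Omega_W$, and by~\eqref{eq:double} it does not split $Z$. Since the cost drops, $Z$ is on the same side as $W_1$. There are two cases.
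\begin{itemize}
\item Suppose that $Z$ and $W_1$ are outside $S_3$. Then $\Delta(S_1,S_3)=1+1-0-1=1$, so $T\subseteq S_1\cup S_3$ by (U2). But $W_1$ is outside $S_1\cup S_3$ and is split by $T$, a contradiction.
\item Suppose that $Z$ and $W_1$ are inside $S_3$. Then $S_2\cap S_3$ splits $Z$ and $W$, and $\Delta(S_2,S_3)=2+1-2-0=1$. So $S_2\cap S_3$ is tight by (U2). But $W_2$ is outside this cut, contradicting~\eqref{eq:double}.
\end{itemize}

By Steps 2 and 3, $\lambda(T)$ is at most the number of pieces split by $T$. Hence $\min\lambda\le f(T)=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
The case $d=1$ is trivial. Otherwise apply Lemma~\ref{lem:two} to the faces $\pi_{2i-1}\ge\pi_{2i}$ for $i\in[d/2]$. A maximum of two numbers is at least their mean, so $\min\lambda\ge\kappa(\pi_1,\dots,\pi_d)/2$. The resulting faces form a chain of length $d/2$, and induction finishes the proof.
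\end{proof}

\section{Bounding the Treewidth of Stacks}

Throughout this section, $\GG=(G,D)$ is an ordered graph. A \emph{biclique of type $(m,k)$} consists of $m$ blocks of one face, and $k$ disjoint connected subgraphs of $G$, each of which meets all $m$ blocks. We show that a large biclique forces large connected quotient width, and then that a stack of large treewidth yields a large biclique in a quotient. The first step is not a matter of contracting the $m$ blocks, because that would also identify vertices of different subgraphs.

\subsection{Two Sufficient Conditions for Large Width}

The \emph{span} of a vertex set $Q$ on a path $W$ is the minimal subpath containing $Q\cap V(W)$.

\begin{lemma}\label{lem:ladder}
For every $w$ there is $N=N(w)$ such that the following holds. Let $\pi$ be a face, and let $Q_1,\dots,Q_N$ be disjoint unions of blocks of $\pi$, each inducing a connected subgraph of $G/\pi$. Suppose that $G$ has $2w+3$ disjoint paths, each meeting every $Q_j$, such that on each path the spans of the $Q_j$ are disjoint. Then $\cqw(\GG)>w$.
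\end{lemma}
\begin{proof}
Let $n=2w+3$, and call the paths $W_1,\dots,W_n$. Apply the Erd\H{o}s--Szekeres theorem repeatedly, and reverse paths where necessary. We find $(w+2)n$ of the sets $Q_j$ that occur in the same order on all paths. Divide them into $w+2$ groups of $n$ consecutive sets. The \emph{segments} of a group are the spans of its union on the $n$ paths. Its \emph{zone} is the union of its sets and segments. Distinct zones are disjoint.

We build a face $\sigma\le\pi$, starting from $\zero$ and treating the chosen sets $Q_j$ in turn. Within the blocks of $\pi$ in $Q_j$, contract covers for as long as this can be done without creating a block that meets two paths. Now consider the components of the subgraph of $G/\sigma$ induced by the zone of $Q_j$.

Suppose that the segments of this zone lie in more than one component. The set $Q_j$ meets all these segments, and its $\sigma$-blocks are connected by edges of $G/\sigma$ and by covers within blocks of $\pi$. Hence one such cover joins two components. As it was not contracted, each of its ends meets a path, and thus a segment of the zone. Contract this one cover. The number of components containing segments decreases.

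In the end, the segments of the $i$th zone lie in one connected subgraph $F_i$ of that zone, and each block of $\sigma$ meets at most two paths. In $G/\sigma$, the connected subgraphs $F_i\cup W_a$ intersect pairwise. Any $w+1$ blocks miss some $F_i$ and some $W_a$. By (T1), $\tw(G/\sigma)>w$.
\end{proof}

A biclique has \emph{overlap less than $K$} if, for each of its blocks $C$ and each face $\{C',C''\}$ of $D[C]$, fewer than $K$ of its subgraphs meet both $C'$ and $C''$. We first simplify a single block of such a biclique, viewing the subgraphs as colours.

\begin{lemma}\label{lem:clean}
For all $n,K\ge1$ there is $k$ such that the following holds. Let $D$ be connected, and let some of its vertices be coloured, with at least $k$ colours in use. Suppose that in every face with two blocks, fewer than $K$ colours occur in both. Then there are a set $I$ of $n$ colours, faces $\rho\le\pi$, and a block $C\in\pi$ such that
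\begin{itemize}
\item each block of $\rho$ contains at most one colour of $I$, and
\item each colour of $I$ occurs in exactly one of the blocks of $\rho$ contained in $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $c=nK$ and $k=2cn+2cn^2$. Contract covers for as long as this can be done without creating a block with more than $2c$ colours. Call a resulting block \emph{heavy} if it has more than $c$ colours, and \emph{light} otherwise. Every remaining cover has a heavy end.

Suppose that there are at least $n$ heavy blocks. By Lemma~\ref{lem:faces}(d), there is a coarser face $\rho$ with $n$ blocks, each containing a heavy one. By the same lemma, any two of these are separated by a face with two blocks, so they share fewer than $K$ colours. Hence each has a colour that occurs in no other. Let $I$ consist of one such colour per block, and let $C=V(D)$.

Otherwise discard the fewer than $2cn$ colours that occur in heavy blocks. Each remaining colour occurs in a light block, which is joined to a heavy block by a cover. So for some heavy block $x$ and one of the two directions, the light blocks joined to $x$ by covers in that direction carry at least $cn$ remaining colours. A minimal subfamily carrying these colours has at least $n$ members, and each member has one of these colours to itself. Choose $n$ members $y_1,\dots,y_n$, and let $I$ consist of one such colour for each. By Lemma~\ref{lem:faces}(c), the set $C=x\cup y_1\cup\dots\cup y_n$ and the singletons outside it form a face $\pi$. Obtain $\rho$ by dividing $C$ into $x,y_1,\dots,y_n$.
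\end{proof}

In the next lemma it is important that $m$ does not depend on $K$.

\begin{lemma}\label{lem:overlap}
For every $w$ there is $m=m(w)$ such that for every $K$ there is $k$ with the following property. If $\GG$ has a biclique of type $(m,k)$ and overlap less than $K$, then $\cqw(\GG)>w$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:clean} to the $m$ blocks in turn, each time keeping only the colours in $I$. Pass to the quotient by the resulting faces $\rho$. If $k$ is large enough, we obtain a biclique with blocks $C_1,\dots,C_m$ and $3w+3$ subgraphs, each of which has exactly one vertex in each $C_j$.

Mark these vertices. Apply the star--comb lemma to the subgraphs in turn, each time keeping only the indices $j$ that it selects. If $m$ is large enough in terms of $w$, a set $J$ of $\max\{N(w),w+1\}$ indices remains. Let $\pi$ be the face consisting of the $C_j$ with $j\in J$ and singletons.

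If $w+1$ subgraphs yield stars, then the quotient by $\pi$ contains a subdivision of $K_{w+1,w+1}$, and so has treewidth greater than $w$. Otherwise $2w+3$ subgraphs yield combs. For $j\in J$, let $Q_j$ be the union of $C_j$ and the teeth of these combs that end in $C_j$. The sets $Q_j$ are disjoint, and each meets each spine in exactly one vertex. Lemma~\ref{lem:ladder} applies.
\end{proof}

\subsection{Routing Several Pairs in One Face}

Theorem~\ref{thm:menger} may produce different faces for different pairs $(X,Y)$. When the width is bounded, we can route the pairs disjointly in a common face. The idea of choosing one linkage to use few edges outside another comes from proofs of the excluded grid theorem~\cite{RS,DJGT}.

\begin{lemma}\label{lem:route}
For all $w$ and all $t,k\ge1$ there are $K,M$ such that the following holds. Let $\cqw(\GG)\le w$, let $X,Y\subseteq V$, and let $\rho\le\pi$ be faces with $\kappa(\pi,\zero)\ge K$. Let $\mathcal Q$ be a family of $M$ disjoint subgraphs of $G/\rho$, each a union of $t$ paths. Then there is a face $\sigma\le\pi$ such that $G/\sigma$ contains $k$ members of $\mathcal Q$, with their blocks unchanged, and $k$ $X$--$Y$ paths, all pairwise disjoint.
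\end{lemma}
\begin{proof}
Let $n=2w+3$ and $m=m(w)$, and set
\[\ell=k+tn,\qquad K=4\ell+tm,\qquad M'=2^{t\ell}\max\{k,\ell^nN(w)\}.\]
We take $M$ sufficiently large in terms of these numbers. Number the $t$ paths of each member of $\mathcal Q$.

\medskip\noindent\emph{Step 1: bounding the overlap.}
Refine $\pi$ to a minimal face subject to $\pi\ge\rho$ and $\kappa(\pi,\rho,\zero)\ge K$. Let $\pi'\ge\rho$ be a face obtained by dividing a block $C\in\pi$ into $C'$ and $C''$. By minimality, some cut splits fewer than $K$ blocks of $G\stack{\pi',\rho,\zero}$. It splits at least $K$ blocks of $G\stack{\pi,\rho,\zero}$, so it splits $C$ but neither $C'$ nor $C''$. Hence one of these is inside and the other is outside. By Observation~\ref{obs:cuts}, among any disjoint paths of $G/\rho$, fewer than $K$ meet both $C'$ and $C''$.

\medskip\noindent\emph{Step 2: making members of $\mathcal Q$ disjoint in $G/\pi$.}
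As long as no $M'$ members have disjoint images in $G/\pi$, perform the following round. Take a tree decomposition of $G/\pi$ of width at most $w$. The nodes whose bags meet a given member induce a subgraph of the tree with at most $t$ components. By Theorem~\ref{thm:alon}, at most $2t^2M'(w+1)$ blocks of $\pi$ meet all members. So there are $C\in\pi$ and $i\in[t]$ such that $C$ meets the $i$th path of at least a fraction $1/(2t^3M'(w+1))$ of the members. Keep only these members, and refine $\pi$ by dividing $C$ into its $\rho$-blocks.

Since $M$ is large, in each of the first $tm$ rounds the block $C$ meets several members. It is therefore not a block of $\rho$, but a block of the face from Step~1. If $tm$ rounds took place, some index $i$ would occur in $m$ of them. The corresponding $m$ blocks and the $i$th paths of the remaining members would form a biclique in $\GG/\rho$ of overlap less than $K$. For large $M$, this contradicts Lemma~\ref{lem:overlap}.

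So the process stops earlier, with $M'$ members whose images in $G/\pi$ are disjoint. Let $Q_j$ be the union of the blocks of $\pi$ met by the $j$th of them. Define $Q_{j,i}\subseteq Q_j$ in the same way for its $i$th path.

\medskip\noindent\emph{Step 3: choosing the new paths.}
Each round removed only one block from the stack, so $\kappa(\pi,\rho,\zero,\zero)\ge4\ell$. By Theorem~\ref{thm:menger}, some face $\sigma\le\pi$ has $\kappa(\sigma)\ge\ell$.

Call an edge of $G$ \emph{inner} if both ends lie in the same $Q_j$, and \emph{outer} otherwise. Let $G'$ be a minimal spanning subgraph of $G$ that contains all inner edges and for which some quotient $G'/\sigma$, with $\sigma\le\pi$ a face, has $\ell$ disjoint $X$--$Y$ paths. Fix such a face and such paths, and call the paths \emph{wires}. Represent each edge of a wire by an edge of $G'$.

There is a set $J$ of at least $M'/2^{t\ell}$ indices such that, for each $i$, the set of wires meeting $Q_{j,i}$ is the same for all $j\in J$. Suppose that $k$ wires avoid $\bigcup_{j\in J}Q_j$. Then the face that agrees with $\rho$ on this union, and with $\sigma$ elsewhere, proves the lemma. Otherwise there are an index $i$ and $n$ wires that meet $Q_{j,i}$ for all $j\in J$. We show that this is impossible.

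\medskip\noindent\emph{Step 4: few spans overlap.}
Let $e$ be an outer edge on a wire $W$. Apply Lemma~\ref{lem:two} to $(G'-e,D)$ and the faces $\pi\ge\sigma$. By the minimality of $G'$, there is a cut $S$ with $\lambda(S)<\ell$. This cut splits fewer than $\ell$ blocks of $\sigma$, and fewer than $\ell$ blocks of $\pi$.

Each of the other $\ell-1$ wires contains a split block, so $W$ contains none. Thus the blocks of $W$ before $e$ are inside $S$, and those after $e$ are outside. Each $Q_{j,i}$ is connected in $(G'-e)/\pi$. If it meets $W$ on both sides of $e$, it therefore contains a split block of $\pi$. This happens for fewer than $\ell$ indices $j$.

Now let $v$ be a block of $W$. Suppose that $v$ lies in the span of $Q_{j,i}$ but not in $Q_j$. No inner edge enters $Q_j$ from outside, so there is an outer edge after $v$ on $W$, and $Q_{j,i}$ meets $W$ on both sides of the first such edge. As $v$ lies in at most one $Q_j$, it lies in at most $\ell$ of the spans.

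A family of intervals covering each point at most $\ell$ times can be partitioned into $\ell$ families of disjoint intervals. Applying this to each of the $n$ wires leaves $N(w)$ sets $Q_{j,i}$ whose spans are disjoint on all of them. Lemma~\ref{lem:ladder}, applied in $\GG/\sigma$, contradicts $\cqw(\GG)\le w$.
\end{proof}

\begin{corollary}\label{cor:route}
For all $w,t$ there is $K$ such that the following holds. Let $\cqw(\GG)\le w$ and let $\pi$ be a face. Suppose that $\kappa(\pi,\zero)\ge K$ for each of $t$ pairs $(X,Y)$. Then there is a face $\sigma\le\pi$ such that $G/\sigma$ contains $t$ disjoint paths, one $X$--$Y$ path for each pair.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:menger} gives a face with at least $K/2$ disjoint paths for the first pair. Add the other pairs one at a time by Lemma~\ref{lem:route}, each time assigning one new path to each surviving member of $\mathcal Q$. Choose the constants backwards, starting with $k=1$ in the last application.
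\end{proof}

We can now drop the assumption on the overlap.

\begin{lemma}\label{lem:biclique}
For every $w$ there is $h=h(w)$ such that $\cqw(\GG)>w$ whenever $\GG$ has a biclique of type $(h,h)$.
\end{lemma}
\begin{proof}
Suppose that $\cqw(\GG)\le w$. Let $n=w+2$, take $K\ge1$ from Corollary~\ref{cor:route} for $t=\binom n2$, and set $h=n+2^nK$. Let the biclique have blocks $C_1,\dots,C_h$ and subgraphs $W_1,\dots,W_h$. Obtain $G^+$ from $G$ by adding, for each $j>n$, a new vertex adjacent to all of $C_j$. Let $A$ be the set of these $2^nK$ new vertices. Each of them has a neighbour in every $W_a$.

For $i=1,\dots,n$ we choose a block $X_i$ of a face of $D[C_i]$, which will be a branch vertex of a subdivided clique. Set $G_i=G^+-(X_1\cup\dots\cup X_{i-1})$. For $B\subseteq C_i$, let $r_i(B)$ be the minimum number of vertices meeting all $B$--$A$ paths in $G_i$. We require $r_i(X_i)=2^{n-i}K$, and let $Z_i$ be a set attaining this minimum. Note that
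\begin{equation}\label{eq:sep}
Z_1\cup\dots\cup Z_i\text{ meets every path of $G^+$ from $X_1\cup\dots\cup X_i$ to $A$.}
\end{equation}
Indeed, if the last vertex of such a path in this union lies in $X_j$, then from there on it is a path in $G_j$.

To see that $X_i$ exists, observe first that $r_i(C_i)\ge2^{n-i}K$. Otherwise, by~\eqref{eq:sep} for $i-1$, fewer than $2^nK$ vertices would meet all $C_i$--$A$ paths in $G^+$. This is impossible, since they miss some $W_a$ and some vertex of $A$. By contracting covers, we can grow a block from one vertex to all of $C_i$, one vertex at a time. Each vertex raises $r_i$ by at most one, so the required value is attained.

By Menger's theorem, $G_i$ has $2^{n-i}K$ disjoint $X_i$--$A$ paths that meet $X_i$ only in their first vertex. If one of them meets $X_{i+1}\cup\dots\cup X_n$, then it meets $Z_{i+1}\cup\dots\cup Z_n$, by the argument for~\eqref{eq:sep}. The latter set has at most $(2^{n-i}-1)K$ vertices. Hence $K$ of the paths avoid all $X_j$ with $j\ne i$.

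The set $Z_1\cup\dots\cup Z_n$ has at most $(2^n-1)K$ vertices, so it misses a vertex of $A$ and at least $K$ subgraphs $W_a$. By~\eqref{eq:sep}, these subgraphs avoid $X^*=X_1\cup\dots\cup X_n$.

Let $G'=G-X^*$, and let $N_i$ be the set of neighbours of $X_i$ in $V(G')$. Delete fewer than $K$ vertices from $G^+-X^*$. One of the paths from $X_i$, one of the paths from $X_j$, and one of these subgraphs $W_a$ survive. Together they connect $N_i$ to $N_j$ outside $X^*$. Thus $G^+-X^*$ has $K$ disjoint $N_i$--$N_j$ paths for all $i\ne j$.

Let $D'$ be the digraph on $V(G')$ that retains only the arcs within each of $C_{n+1},\dots,C_h$, and let $\pi'$ be its partition into components. Any face of $D'$, together with $X_1,\dots,X_n$, is a face of $D$. In particular, $\cqw(G',D')\le w$. Moreover, $G^+-X^*$ is a subgraph of $G'\stack{\pi',\zero}$. Corollary~\ref{cor:route} therefore gives a face of $D'$ whose quotient has disjoint $N_i$--$N_j$ paths for all $i<j$. Adding $X_1,\dots,X_n$ yields a quotient of $G$ that contains a subdivision of $K_{w+2}$, a contradiction.
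\end{proof}

\subsection{From Stacks to Bicliques}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
Let $h=h(w)$, and set
\[m=4h,\qquad z=2(w+1)^2m,\qquad K=2mz+h(w+1)^h,\qquad g(w)=12\cdot2^mK.\]
Suppose that the stack has treewidth at least $g(w)d$. By (T3), it has a well-linked set $U$ with $|U|\ge g(w)d$. Choose a representative vertex in each block of $U$, and let the \emph{weight} of $v\in V$ be the number of times it is chosen. Each weight is at most $d$, and the total is $|U|$. In particular, $|V|>z$.

Let $\mathcal L$ consist of all singletons and all blocks of $\pi_1,\dots,\pi_d$. Any two members are nested or disjoint, so we can order $V$ such that all members are intervals. Every partition of $V$ into members of $\mathcal L$ is a face, by repeated use of Lemma~\ref{lem:faces}(b). For $Z\subseteq V$, let $\rho_Z$ be the face consisting of the singletons of $Z$ and the maximal members of $\mathcal L$ disjoint from $Z$.

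\medskip\noindent\emph{Step 1: many disjoint separators.}
Let $|Z|\le z$, and apply (T2) to $G/\rho_Z$. Each remaining component, and each single vertex in a deleted block, has weight at most $|U|/2$. So some union $S_Z\subseteq V$ of these components and vertices has weight between $|U|/3$ and $2|U|/3$. Let $\mathcal A_Z$ be the set of deleted blocks disjoint from $Z$. If there are none, let it consist of any one block of $\rho_Z$ disjoint from $Z$. Then $1\le|\mathcal A_Z|\le w+1$, and
\begin{equation}\label{eq:balanced}
\text{every $S_Z$--$(V\setminus S_Z)$ path in $G/\rho_Z$ that avoids $Z$ contains a block of $\mathcal A_Z$.}
\end{equation}
Each set $\bigcup\mathcal A_Z$ is a union of at most $w+1$ intervals and avoids $Z$. So no $z$ vertices meet all these sets. By Theorem~\ref{thm:alon}, applied to a path, there are $Z_1,\dots,Z_m$ for which the sets $\bigcup\mathcal A_{Z_i}$ are disjoint.

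\medskip\noindent\emph{Step 2: choosing $X$ and $Y$.}
Partition $V$ into at most $2^m$ classes according to membership in $S_{Z_1},\dots,S_{Z_m}$. Call a class \emph{large} if its weight is at least $Kd$. The other classes have total weight at most $|U|/12$. Fix a large class $X$. For each $i$, the large classes on the other side of $S_{Z_i}$ from $X$ have total weight at least $|U|/4$. By averaging, some large class $Y$ is on the other side for at least $m/4=h$ indices, say for all $i\in[h]$.

\medskip\noindent\emph{Step 3: paths through the separators.}
As $U$ is well-linked, the stack has $Kd$ disjoint $X$--$Y$ paths. Set $Z=Z_1\cup\dots\cup Z_m$. At most $mzd$ of the paths contain a block meeting $Z$. Let $\pi_j'$ be the common refinement of $\pi_j$ and $\rho_Z$. These partitions consist of members of $\mathcal L$, so they form a chain of faces. Every block of $\pi_j$ disjoint from $Z$ is a block of $\pi'_j$. Hence $\kappa(\pi_1',\dots,\pi_d')\ge(K-mz)d$.

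Theorem~\ref{thm:menger} gives a face $\sigma\le\rho_Z$ with $K-mz$ disjoint $X$--$Y$ paths in $G/\sigma$. At least $K-2mz=h(w+1)^h$ of them avoid $Z$. Since $\sigma\le\rho_Z\le\rho_{Z_i}$, property~\eqref{eq:balanced} shows that each of these meets a member of $\mathcal A_{Z_i}$ for every $i\in[h]$. Thus there are $C_i\in\mathcal A_{Z_i}$, for $i\in[h]$, such that $h$ of the paths meet all of $C_1,\dots,C_h$.

The $C_i$ are disjoint members of $\mathcal L$, and each is a union of blocks of $\rho_Z$. Together with the other blocks of $\rho_Z$ they form a face coarser than $\sigma$. So $\GG/\sigma$ has a biclique of type $(h,h)$, contradicting Lemma~\ref{lem:biclique}.
\end{proof}

\section{An FPT Algorithm and the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $P=(H,R,\vartheta)$ and $w=\cqw(P)$, and assume that $|\Gamma|\ge2$. Let $d$ be the least power of two with $d\ge\log_2|\Gamma|$, so that $2^d\le|\Gamma|^2$. Encode the vertices of $\Gamma$ by distinct strings of $d$ bits. Do the same for the times that occur in $\Gamma$, so that their order becomes the lexicographic order.

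An edge of $\Gamma$ is determined by its ends and its time. Homomorphisms therefore correspond to pairs of a map $\nu:V(H)\to V(\Gamma)$ and an order-preserving map $t:R\to\{0,1\}^d$ with the following property: for each edge $e$ of $H$ with ends $u,v$, there is an edge between $\nu(u)$ and $\nu(v)$ at time $t(\vartheta(e))$.

Given such a pair and $i\in[d]$, keep the arcs $(r,s)$ of $D_P$ for which $t(r)$ and $t(s)$ agree in the first $i$ bits. Let $\pi_i$ be the partition into components. The prefix of length $i$ is constant on each block in $R$, and increases strictly along arcs between different blocks. So $\pi_1\ge\dots\ge\pi_d$ are faces. We call this the \emph{chain} of the homomorphism. The homomorphism is strict if and only if $\pi_d=\zero$.

Since blocks are connected, a chain of faces is determined by stating, for each arc, how many of the faces have its ends in a common block. Hence there are at most
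\[(d+1)^{|R|^2}\le(|R|^2)!\cdot\exp(d+1)\le|P|^{O(|P|^2)}\cdot|\Gamma|^{O(1)}\]
chains, and we can enumerate them within a bound of the same form. It remains to count the homomorphisms with a given chain.

Introduce a Boolean variable for each vertex of $G_P\stack{\pi_1,\dots,\pi_d}$. An assignment gives each $x\in V(H)\uplus R$ a string, whose $i$th bit is the value of $(B,i)$ for the block $B\in\pi_i$ containing $x$. Impose the following constraints.
\begin{enumerate}
\item If $r<s$ and $\pi_i$ is the first face that separates $r$ from $s$, then the $i$th bit of $r$ is $0$ and the $i$th bit of $s$ is $1$.
\item The string of each $u\in V(H)$ encodes a vertex of $\Gamma$.
\item For each edge $e$ of $H$ with ends $u,v$, the strings of $u$, $v$ and $\vartheta(e)$ encode the ends and the time of an edge of $\Gamma$.
\end{enumerate}
A homomorphism with the given chain yields exactly one satisfying assignment. Conversely, take a satisfying assignment. By the first constraint, the strings on $R$ preserve the order, and comparable elements agree in their first $i$ bits exactly if they share a block of $\pi_i$. As blocks are connected, we obtain a homomorphism with the given chain.

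The constraints of the first kind prescribe single variables. The variables of any other constraint form a clique in the stack. By Theorem~\ref{thm:stack}, the stack has treewidth less than $g(w)d$. We compute a tree decomposition of width $O(g(w)d)$ and count the satisfying assignments by dynamic programming. Both steps take time $2^{O(g(w)d)}\cdot(|P|\cdot|\Gamma|)^{O(1)}$; see~\cite[Chapter 7]{Cyg}. Since $2^d\le|\Gamma|^2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Combine Theorems~\ref{thm:algo} and~\ref{thm:hard}.
\end{proof}

Finally, we compare the criterion with toadwidth. This is the cliquewidth of the mixed graph on $E(H)$ in which distinct $e,f$ are joined by an edge if they share an end, and by an arc $(e,f)$ if $\vartheta(e)\le\vartheta(f)$.

\begin{proposition}\label{prop:toad}
If $P$ has no parallel edges and has toadwidth $k\ge1$, then $\cqw(P)<12k$.
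\end{proposition}
\begin{proof}
A $k$-expression gives a rooted binary tree with leaf set $E(H)$. The set $S$ of leaves below any node falls into at most $k$ classes, each consisting of elements with the same edges and arcs to and from $E(H)\setminus S$. Fix a face $\pi$. Call a vertex of $G_P/\pi$ \emph{shared} at this node if it lies in the triangle of an edge in $S$ and in that of an edge outside $S$.

Each class is incident with at most four shared vertices of $H$, as observed in~\cite[Section 4]{MMR}. Indeed, an edge $f\notin S$ that meets one edge of the class meets all of them. If the class has two disjoint edges, then the ends of $f$ are among their four ends. If it is a star with at least three edges, then $f$ contains its centre and none of its leaves. Otherwise it spans at most three vertices.

Each shared block in $R$ is connected, so it contains the $\vartheta$-images of both ends of an arc between $S$ and its complement. Suppose that for two different blocks these arcs have the same direction, and their ends in $S$ lie in the same class. Exchanging those ends gives a directed cycle of length two in $D_P/\pi$, which is impossible. So at most $2k$ blocks in $R$ are shared.

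Place each non-isolated vertex of $G_P/\pi$ in the bags of the minimal subtree containing the leaves whose triangles contain it. A leaf bag has three vertices. Every vertex in any other bag is shared at one of the two children, so that bag has at most $12k$ vertices.
\end{proof}

\section{Conclusion and Future Work}

Unless $\mathrm{FPT}=\#\mathrm W[1]$, bounded connected quotient width is the exact tractability criterion for counting homomorphisms from recursively enumerable classes of temporal patterns without parallel edges.

We leave two questions open. First, our function $g$ comes from iterated Ramsey-type arguments and is very large. Can it be taken to be polynomial, or even linear? Second, our algorithm allows parallel edges in the pattern, but the lower bound of Theorem~\ref{thm:hard} does not. We do not know whether unbounded connected quotient width implies hardness for all classes of patterns with parallel edges.

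\end{document}
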